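\documentclass{article}
\usepackage[margin=0.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Symmetrized simplices do not maximize projection-body volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refute Brannen's conjecture on Schneider's projection problem in every dimension $n\geq 4$. The conjecture says that $|\Pi K|/|K|^{n-1}$ is maximized among centrally symmetric convex bodies by $B_n=\Delta\cap(-\Delta)$, where $\Delta$ is a simplex with centroid at the origin and $\Pi K$ is the projection body of $K$. We give polytopes $K$ arbitrarily close to $B_n$ with
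\[
    \frac{|\Pi K|}{|K|^{n-1}}>\frac{|\Pi B_n|}{|B_n|^{n-1}}.
\]
The facet normals of $B_n$ form a unimodular matrix, and our examples have one more pair of facets. We also raise the known lower bound for the exponential growth rate of the maximum from $2.08$ to $2.517$. In the opposite direction, we prove Schneider's bound $|\Pi K|\leq 2^n|K|^{n-1}$ for all lattice Voronoi cells, and hence for all space-filling zonotopes, together with its equality cases.
\end{abstract}

\section{Introduction}

The \emph{projection body} $\Pi K$ of a convex body $K\subseteq\R^n$ is the zonoid whose support function at $u\in S^{n-1}$ is the $(n-1)$-dimensional volume of the orthogonal projection of $K$ onto $u^\perp$. Writing $|\cdot|$ for the volume, the quotient $\cP(K)=|\Pi K|/|K|^{n-1}$ is an affine invariant. \emph{Schneider's projection problem} \cite{Sch82} asks for its maximum $M_n$ over centrally symmetric bodies. Schneider expected the answer to be $2^n$, the value of the cube. Brannen \cite{Bra96} disproved this and proposed as the maximizer the largest centrally symmetric body inside a simplex (see also \cite{Bra05,Sar13,Sar15}). Up to an affine map this body is
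\[
    B_n=\Delta\cap(-\Delta)=\{x\in[-1,1]^n: |x_1+\dots+x_n|\leq 1\},
\]
where $\Delta=\{x: x_1,\dots,x_n\leq 1,\ x_1+\dots+x_n\geq-1\}$. The conjecture is thus that every centrally symmetric convex body $K\subseteq\R^n$ satisfies
\begin{equation}\label{eq:conj}
    \cP(K)\leq \cP(B_n).
\end{equation}

Lutwak, Yang and Zhang \cite{LYZ} proved that $M_n\leq 2^n(n^n/n!)^{1/2}$. The best lower bound we know for large $n$ is due to Henk \cite{Henk} and reads $M_n\geq 2^n(9/8)^{\lfloor n/3\rfloor}$, which grows like $2.08^n$. Since $\cP(B_n)\leq n2^n$, it already rules out \eqref{eq:conj} when $n$ is large, as do Cartesian products of smaller bodies $B_k$. We are not aware of an earlier counterexample in low dimensions. In $\R^4$, for instance, the product of $B_3$ with a segment gives $18$, while $\cP(B_4)>19.6$.

Two variants of the problem have also been studied. Without symmetry, Brannen conjectured that simplices are extremal. This is true in $\R^3$ \cite{CFLXX}, but false in $\R^{20}$ \cite{OAI} and indeed for all $n\geq 9$ \cite{FHLX}. For zonoids, Schneider's bound $2^n$ is still conjectured to hold. It is known in $\R^3$ \cite{Sar11} and, with equality, for zonotopes with $n+1$ generators \cite{Henk}.

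\subsection{Results of this paper}

Our main result (Theorem~\ref{thm:main}) is that \eqref{eq:conj} fails in every dimension $n\geq4$, and that $B_n$ is not even a local maximizer. The counterexamples are the polytopes
\begin{equation}\label{eq:Kdelta}
    K_\delta=\{x\in[-1,1]^n: |x_1+\dots+x_n|+\delta|x_1-x_2|\leq 1\}
\end{equation}
for small $\delta>0$. In $\R^4$ one can take $\delta=1/3$, which gives
\[
    \cP(K_{1/3})=19.793\ldots>19.626\ldots=\cP(B_4).
\]
The failure becomes exponentially large as the dimension grows. Theorem~\ref{thm:random} shows that $M_n\geq 2.517^n/(4n+4)$, which improves the base in Henk's bound.

A further result (Proposition~\ref{prop:voronoi}) is positive. Schneider's bound $\cP(K)\leq 2^n$ holds for the Voronoi cell of every lattice, with equality exactly when the facet vectors are unimodular. This proves the zonoid conjecture for all space-filling zonotopes in all dimensions. We do not determine $M_n$, and we leave open both \eqref{eq:conj} for $n=3$ and the conjecture for general zonoids.

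\paragraph{How the counterexample was found}
We followed the strategy with which Skorupinski \cite{Sko} disproved log-submodularity of zonoid volumes. For a unimodular matrix, a sum of absolute values of minors is a single determinant. One uses this to understand an equality case exactly, and then adds a column that destroys unimodularity. Here the relevant zonotope is $\Pi K$, whose generators are the facet normals of $K$, and for $K=B_n$ these normals are unimodular. Splitting one of them in two creates new nonzero minors but removes some volume from $K$. To first order the two effects cancel in dimension three, and the new minors win from dimension four on. A first-variation argument with one extra facet was used earlier for the simplex by Feng, Hu, Liu and Xu \cite{FHLX}.

\section{Unimodular normals}

In this section we compute $\cP(B_n)$ and prove the bound for Voronoi cells. Let $K$ be an origin-symmetric polytope with facets $\pm F_1,\dots,\pm F_m$. Let $f_i$ be an outer normal of $F_i$, not necessarily of unit length, and let $a_i$ be the area of $F_i$ divided by $\|f_i\|$. By Cauchy's projection formula, $\Pi K$ is the zonotope $\sum_i[-a_if_i,a_if_i]$. For $I\subseteq\{1,\dots,m\}$ write $a_I=\prod_{i\in I}a_i$ and $f_I=(f_i)_{i\in I}$. The volume formula for zonotopes gives
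\begin{equation}\label{eq:zono}
    |\Pi K|=2^n\sum_{|I|=n}a_I\,|\det f_I|.
\end{equation}
If the normals are scaled so that $K=\{x:|\langle f_i,x\rangle|\leq1 \text{ for all } i\}$, then the cones over the facets give $|K|=\frac2n\sum_i a_i$. In terms of the weights $p_i=2a_i/(n|K|)$, which sum to one, \eqref{eq:zono} then becomes
\begin{equation}\label{eq:weights}
    \cP(K)=n^n\,|K|\sum_{|I|=n}p_I\,|\det f_I|.
\end{equation}

We call $(f_1|\cdots|f_m)$ \emph{unimodular} if $\det f_I\in\{-1,0,1\}$ for all $I$. An integer $t$ satisfies $|t|\leq t^2$, with equality only for $t\in\{-1,0,1\}$. Hence, if all $\det f_I$ are integers, the Cauchy--Binet formula yields
\begin{equation}\label{eq:CB}
    |\Pi K|\leq 2^n\sum_{|I|=n}a_I(\det f_I)^2=2^n\det\Big(\sum_{i=1}^m a_if_if_i^T\Big),
\end{equation}
with equality if and only if the normals are unimodular.

The normals of $B_n$ are $e_1,\dots,e_n$ and $\one=(1,\dots,1)^T$, and they are unimodular. Put $x_0=-(x_1+\dots+x_n)$. The linear maps that permute $x_0,\dots,x_n$ preserve both $B_n$ and the volume. Therefore all weights $p_i$ equal $1/(n+1)$, and all $a_i$ equal
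\begin{equation}\label{eq:a}
    a=\frac{n|B_n|}{2(n+1)}.
\end{equation}
By \eqref{eq:CB} we have $|\Pi B_n|=(2a)^n\det(I_n+\one\one^T)=(2a)^n(n+1)$, that is,
\begin{equation}\label{eq:Bn}
    \cP(B_n)=\frac{n^n}{(n+1)^{n-1}}\,|B_n|\leq n2^n.
\end{equation}
Inclusion--exclusion gives $|B_4|=16-2(3^4-4)/4!=115/12$, so $\cP(B_4)=1472/75=19.626\ldots$

For Voronoi cells, the matrix on the right of \eqref{eq:CB} can be identified exactly. Recall that every facet of the Voronoi cell $K$ of a lattice $\Lambda$ has the form $K\cap(K+f)$ for some $f\in\Lambda$. This \emph{facet vector} $f$ is an outer normal of the facet.

\begin{proposition}\label{prop:voronoi}
Let $K$ be the Voronoi cell of a lattice $\Lambda\subseteq\R^n$. Then $|\Pi K|\leq 2^n|K|^{n-1}$. Equality holds if and only if any $n$ linearly independent facet vectors form a basis of $\Lambda$.
\end{proposition}

\begin{proof}
Rescale so that $|K|=\det\Lambda=1$, and take the facet vectors as the normals $f_i$. Then all $\det f_I$ are integers, and $|\det f_I|=1$ exactly when $f_I$ is a basis of $\Lambda$. The facet $K\cap(K+f_i)$ is invariant under $x\mapsto f_i-x$, so its centroid is $f_i/2$. With $\nu$ denoting the outer unit normal, the divergence theorem gives
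\[
    I_n=|K|\,I_n=\int_{\partial K}x\,\nu(x)^T\,dx=2\sum_{i=1}^m\frac{f_i}{2}\,(a_if_i)^T=\sum_{i=1}^m a_if_if_i^T.
\]
Both claims now follow from \eqref{eq:CB}.
\end{proof}

Erdahl \cite{Erd} proved that every zonotope that tiles $\R^n$ by translations is an affine image of a lattice Voronoi cell. Hence $\cP(Z)\leq 2^n$ for all such zonotopes $Z$. They include all zonotopes generated by positive multiples of the columns of a unimodular matrix \cite{McM}.

\section{Non-unimodular normals}

We now turn to the polytopes $K_\delta$ of \eqref{eq:Kdelta}, with $n\geq3$ and $0<\delta\leq 1/2$. They arise from $B_n$ by replacing the normal $\one$ with the two normals
\[
    f_\pm=\one\pm\delta d,\qquad d=e_1-e_2.
\]
Indeed, $K_\delta$ is the set of all $x\in[-1,1]^n$ with $|\langle f_+,x\rangle|\leq1$ and $|\langle f_-,x\rangle|\leq1$. Exchanging $x_1$ and $x_2$ preserves $K_\delta$, so $a_1=a_2$ and $a_+=a_-$.

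We begin with an exact computation for $n=4$ and $\delta=1/3$. The matrix of normals is
\[
    (e_1|e_2|e_3|e_4|f_+|f_-)=\begin{pmatrix}
    1&0&0&0&4/3&2/3\\
    0&1&0&0&2/3&4/3\\
    0&0&1&0&1&1\\
    0&0&0&1&1&1
    \end{pmatrix}.
\]
Up to scaling rows and columns, this is the unimodular matrix $(I_4|(2,1,1,1)^T)$ with the column $(1,2,1,1)^T$ appended. Here we call the former unimodular because a further scaling turns it into $(I_4|\one)$. No scaling makes the enlarged matrix unimodular, as the columns $e_1,e_2,f_+,f_-$ are pairwise non-parallel modulo $e_3,e_4$.

By symmetry $a_3=a_4$, so there are three facet measures to find. Put $u=x_1+x_2$ and $v=x_1-x_2$, so that $dx_1dx_2=\frac12\,du\,dv$. For $v\in[0,2]$ put $c=2-v$ and $b=1-v/3$. The constraints then read $|u|\leq c$ and $|u+x_3+x_4|\leq b$. The image of Lebesgue measure on $[-1,1]^2$ under $(x_3,x_4)\mapsto x_3+x_4$ has density $\tau(w)=\max(2-|w|,0)$. Let $G$ be the even function with $G''=\tau$ and $G(0)=0$. Then $G(1/3)=17/162$, $G(1)=5/6$ and $G(3)=14/3$, and therefore
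\[
    J_+=\int_0^2G'(c+b)\,dv=\tfrac34\big(G(3)-G(\tfrac13)\big)=\tfrac{739}{216},\qquad
    J_-=\int_0^2G'(c-b)\,dv=\tfrac32\big(G(1)-G(\tfrac13)\big)=\tfrac{236}{216}.
\]
On the facet $x_1=1$ we have $u=c$. On the facet $\langle f_+,x\rangle=1$ we have $v\geq0$ and $u+x_3+x_4=b$, and $a_+$ is the volume of its projection onto the first three coordinates. Hence
\[
    a_1=\int_0^2\!\!\int_{-b}^{b}\tau(t-c)\,dt\,dv=J_+-J_-=\tfrac{1006}{432},\qquad
    a_+=\tfrac12\int_0^2\!\!\int_{-c}^{c}\tau(b-u)\,du\,dv=\tfrac12(J_++J_-)=\tfrac{975}{432}.
\]
On the facet $x_4=1$ substitute $t=u+x_3+1$. For fixed $v$, the point $(u,t)$ ranges over the part of $[-c,c]\times[-b,b]$ where $0\leq t-u\leq2$. By central symmetry this part has area $2bc-\frac12\max(b+c-2,0)^2$. Integrating over $v\in[0,2]$ gives
\[
    a_3=\tfrac{28}{9}-\tfrac18=\tfrac{1290}{432},\qquad\text{and so}\qquad |K_{1/3}|=a_1+a_3+a_+=\tfrac{3271}{432}.
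\]

The fifteen terms of \eqref{eq:zono} are collected below. Here $i\in\{1,2\}$ and $j\in\{3,4\}$, and the last column is multiplied by $432^4$.
\[
\begin{array}{l|c|c|c|r}
    \text{omitted normals}&\text{terms}&a_I&\sum|\det f_I|&\sum a_I|\det f_I|\\ \hline
    f_+,\ f_- &1& a_1^2a_3^2 &1& 1\,684\,129\,107\,600\\
    f_\pm,\ e_i &4& a_1a_3^2a_+ &4& 6\,528\,929\,940\,000\\
    f_\pm,\ e_j &4& a_1^2a_3a_+ &4& 5\,091\,553\,116\,000\\
    e_1,\ e_2 &1& a_3^2a_+^2 &4/3& 2\,109\,246\,750\,000\\
    e_i,\ e_j &4& a_1a_3a_+^2 &8/3& 3\,289\,770\,900\,000\\
    e_3,\ e_4 &1& a_1^2a_+^2 &0& 0
\end{array}
\]
Adding up the last column yields
\[
    \cP(K_{1/3})=\frac{16\cdot 18\,703\,629\,813\,600}{432\cdot 3271^3}=19.793\ldots>\frac{1472}{75}=\cP(B_4).
\]

To treat all dimensions at once, we let $\delta$ tend to zero. Let $X$ be a uniformly random point of the facet $F=\{x\in[-1,1]^n:x_1+\dots+x_n=1\}$ of $B_n$, and put $\mu_n=\E|X_1-X_2|$.

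\begin{lemma}\label{lem:variation}
For fixed $n\geq3$ and $\delta\to0^+$,
\[
    \frac{\cP(K_\delta)}{\cP(B_n)}=1+\frac{n-1-n\mu_n}{n+1}\,\delta+o(\delta).
\]
\end{lemma}

\begin{proof}
We expand the volume and the sum in \eqref{eq:weights} separately. Write $S=x_1+\dots+x_n$. By symmetry, $|B_n|-|K_\delta|$ is twice the volume of the set of $x\in[-1,1]^n$ with $1-\delta|x_1-x_2|<S\leq 1$. For fixed $x_1,\dots,x_{n-1}$, this condition confines $x_n$ to an interval of length $\delta|x_1-x_2|$ that ends at $1-x_1-\dots-x_{n-1}$. The projection of $F$ onto the first $n-1$ coordinates has volume $a$. Dominated convergence and \eqref{eq:a} therefore give
\begin{equation}\label{eq:vol}
    |K_\delta|=|B_n|-2a\mu_n\delta+o(\delta)=|B_n|\Big(1-\frac{n\mu_n}{n+1}\,\delta+o(\delta)\Big).
\end{equation}

Let $p_1,\dots,p_n$ and $p_+=p_-$ be the weights of $K_\delta$, and put $p_0=p_++p_-$. The facet $x_j=1$ of $K_\delta$ is obtained from that of $B_n$ by removing points with $1-2\delta\leq|S|\leq1$, which form a set of area $O(\delta)$. Hence $p_j=\frac1{n+1}+O(\delta)$ for $j\geq1$. The same holds for $p_0$ because the weights sum to one.

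Next we list the minors. The minor of $e_1,\dots,e_n$ is $1$. Replacing $e_j$ by $f_\pm$ gives absolute value $1\pm\delta d_j$. Replacing $e_i,e_j$ by $f_+,f_-$ gives absolute value $2\delta|d_i-d_j|$. Thus
\[
    \sum_{|I|=n}p_I|\det f_I|=\sum_{j=0}^n\ \prod_{\substack{0\leq k\leq n\\k\neq j}}p_k
    \;+\;\frac{\delta p_0^2}{2}\sum_{1\leq i<j\leq n}|d_i-d_j|\prod_{\substack{1\leq k\leq n\\k\neq i,j}}p_k.
\]
The first sum on the right is a symmetric polynomial in $p_0,\dots,p_n$. Its partial derivatives coincide at the uniform weights, and $p_0+\dots+p_n=1$, so it equals $(n+1)^{1-n}+O(\delta^2)$. Since $\sum_{i<j}|d_i-d_j|=2(n-1)$, the second term equals $(n-1)(n+1)^{-n}\delta+O(\delta^2)$. Altogether,
\[
    \sum_{|I|=n}p_I|\det f_I|=(n+1)^{1-n}\Big(1+\frac{n-1}{n+1}\,\delta+O(\delta^2)\Big).
\]
Inserting this and \eqref{eq:vol} into \eqref{eq:weights} and dividing by \eqref{eq:Bn} proves the lemma.
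\end{proof}

For $n=3$ the facet $F$ is a triangle and $\mu_3=2/3$, so the linear term vanishes. In all higher dimensions it is positive.

\begin{lemma}\label{lem:mu}
For every $n\geq4$ we have $\mu_n<(n-1)/n$.
\end{lemma}

\begin{proof}
Given $X_3,\dots,X_n$, the difference $X_1-X_2$ is uniform on an interval centered at $0$. A random variable $Y$ with such a distribution satisfies $(\E|Y|)^2=\frac34\E Y^2$. By Jensen's inequality, $\mu_n^2\leq\frac34\E(X_1-X_2)^2$. The coordinates of $X$ are exchangeable and sum to $1$. Hence $\E X_1=1/n$, the covariance of $X_1$ and $X_2$ is $-\Var(X_1)/(n-1)$, and
\[
    \E(X_1-X_2)^2=\frac{2n}{n-1}\Big(\E X_1^2-\frac1{n^2}\Big).
\]

We claim that $\E X_1^2\leq1/3$. Let $\rho$ be the density of a sum of $n-1$ independent uniform variables on $[-1,1]$. On $[-1,1]$, the density of $X_1$ is proportional to $\rho(1-t)$. So on $[0,1]$, the density of $|X_1|$ is proportional to $g(t)=\frac12(\rho(t-1)+\rho(t+1))$. The function $g$ is the density of the same sum plus an independent random sign. A uniform variable on $[-1,1]$ plus an independent sign is uniform on $[-2,2]$. Therefore $g$ is a convolution of even log-concave densities, and so it is nonincreasing on $[0,1]$. Chebyshev's integral inequality now gives $\E X_1^2\leq\int_0^1t^2\,dt=1/3$.

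Combining these facts, we obtain $\mu_n^2\leq\frac{n^2-3}{2n(n-1)}$. Finally,
\[
    \Big(\frac{n-1}{n}\Big)^2-\frac{n^2-3}{2n(n-1)}=\frac{n(n-3)^2-2}{2n^2(n-1)},
\]
which is positive for $n\geq4$.
\end{proof}

Since $K_\delta\to B_n$ as $\delta\to0$, the two lemmas together prove our main result.

\begin{theorem}\label{thm:main}
Let $n\geq4$. For all sufficiently small $\delta>0$, the centrally symmetric polytope $K_\delta$ satisfies
\[
    \cP(K_\delta)>\cP(B_n).
\]
In particular, \eqref{eq:conj} is false, and $B_n$ is not a local maximizer of $\cP$ among centrally symmetric convex bodies.
\end{theorem}

\section{Random normals}

One additional normal improves on $B_n$ by creating new nonzero minors. We now use $2n$ normals in general position, so that all $\binom{2n}{n}$ minors contribute. To avoid computing facet areas, we use the fact that \eqref{eq:weights} gives a lower bound on $M_n$ for \emph{any} choice of weights. This is a form of Schneider's class reduction argument \cite{Sch87}.

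\begin{lemma}\label{lem:reduction}
Let $n\geq2$, let $f_1,\dots,f_m$ be pairwise non-parallel vectors spanning $\R^n$, and let $K=\{x:|\langle f_i,x\rangle|\leq1\text{ for all }i\}$. For all positive $p_1,\dots,p_m$ with sum $1$,
\[
    M_n\geq n^n|K|\sum_{|I|=n}p_I|\det f_I|.
\]
\end{lemma}

\begin{proof}
By Minkowski's existence theorem \cite[Section 8.2]{SchBook}, there is an origin-symmetric polytope $L$ whose facets have outer normals $\pm f_i$ and areas $p_i\|f_i\|$. Let $h_K$ be the support function of $K$. Minkowski's first inequality \cite[Section 7.2]{SchBook} gives
\[
    \big(|L|^{n-1}|K|\big)^{1/n}\leq V(L,\dots,L,K)=\frac2n\sum_{i=1}^m p_ih_K(f_i)\leq\frac2n.
\]
By \eqref{eq:zono} we have $|\Pi L|=2^n\sum_I p_I|\det f_I|$. Dividing by $|L|^{n-1}\leq(2/n)^n/|K|$ gives the claim.
\end{proof}

Let $f_1,\dots,f_{2n}$ be independent standard Gaussian vectors in $\R^n$, and let $A$ be the matrix with rows $f_1,\dots,f_n$. Apply Lemma~\ref{lem:reduction} with $p_i=1/(2n)$ and take expectations. All index sets $I$ contribute equally. Substituting $z=Ax$, we obtain
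\begin{equation}\label{eq:expect}
    M_n\geq 2^{-n}\binom{2n}{n}\E\big[|K|\,|\det A|\big]
    =2^{-n}\binom{2n}{n}\int_{[-1,1]^n}\Pr\big[|\langle f_j,A^{-1}z\rangle|\leq1\text{ for all }j>n\big]\,dz.
\end{equation}
Fix $z\neq0$ in the cube and write $\erf(s)=\frac{2}{\sqrt\pi}\int_0^se^{-t^2}dt$. Given $A$, the $n$ inner products in \eqref{eq:expect} are independent centered Gaussians of variance $\|A^{-1}z\|^2$. If this variance is at most $1/2$, they all lie in $[-1,1]$ with probability at least $\erf(1)^n$.

By rotation invariance, $\|A^{-1}z\|$ has the same distribution as $\|z\|\,\|A^{-1}e_1\|$. Moreover, $1/\|A^{-1}e_1\|$ is the distance from $f_1$ to the span of $f_2,\dots,f_n$, which is the absolute value of a standard Gaussian. We use the inequality $\int_s^\infty e^{-t^2}dt\geq e^{-s^2}/(s+\sqrt{s^2+2})$ for $s\geq 0$ \cite[7.1.13]{AS}. Together with $\|z\|^2\leq n$, it gives
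\[
    \Pr\big[\|A^{-1}z\|^2\leq\tfrac12\big]=\frac{2}{\sqrt\pi}\int_{\|z\|}^\infty e^{-t^2}\,dt\geq\frac{e^{-\|z\|^2}}{\sqrt{\pi(n+2)}}.
\]
The integral of $e^{-\|z\|^2}$ over the cube is $(\sqrt\pi\erf(1))^n$. Using $\binom{2n}{n}\geq4^n/(2\sqrt n)$, we conclude from \eqref{eq:expect} that
\[
    M_n\geq\frac{\big(2\sqrt\pi\,\erf(1)^2\big)^n}{2\sqrt{\pi n(n+2)}}.
\]
The denominator is at most $4(n+1)$, so we have proved the following bound.

\begin{theorem}\label{thm:random}
Let $\kappa=2\sqrt\pi\,\erf(1)^2=2.5173\ldots$ For every $n\geq2$,
\[
    M_n\geq\frac{\kappa^n}{4(n+1)}.
\]
\end{theorem}

This also shows that \eqref{eq:conj} cannot be repaired by adding a few more facets to $B_n$.

\begin{corollary}\label{cor:main}
The following statements hold for Schneider's projection problem.
\begin{itemize}
    \item Growth rate: $2.517<\liminf_n M_n^{1/n}\leq\limsup_n M_n^{1/n}\leq2\sqrt e<3.298$.
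    \item Size of the failure: $M_n/\cP(B_n)\geq 1.258^n$ for all large $n$.
    \item Number of facets: for all large $n$, no centrally symmetric polytope with at most $13n/6$ facets attains $M_n$.
\end{itemize}
\end{corollary}

\begin{proof}
The first statement combines Theorem~\ref{thm:random} with the upper bound of \cite{LYZ}. The second follows from \eqref{eq:Bn} and $\kappa/2>1.258$.

For the third, suppose that $K$ has $2m$ facets, where $m=n+k$ and $k\leq n/12$. If $\det f_I\neq0$, then $K$ lies in a parallelotope of volume $2^n/|\det f_I|$. Hence $|K||\det f_I|\leq2^n$ for all $I$. If $k=0$, then $\cP(K)=2^n$. Otherwise \eqref{eq:weights}, Maclaurin's inequality and $\binom mn\leq m^m/(n^nk^k)$ give
\[
    \cP(K)\leq(2n)^n\binom mn m^{-n}\leq2^n\Big(1+\frac nk\Big)^k\leq\big(2\cdot13^{1/12}\big)^n<2.48^n.
\]
Here we used that $(1+n/k)^k$ increases with $k$. For large $n$ this is smaller than $M_n$.
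\end{proof}

\section{Acknowledgments}
The comparison of $|\det|$ with $\det^2$ in Section~2, and the plan of perturbing a unimodular equality case by one column, are taken from \cite{Sko}. The results of \cite{CFLXX} and \cite{Henk} are quoted as they are stated in \cite{FHLX}. No other proof in the paper depends on the numerical example in Section~3.

\end{document}
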